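\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Reduction for Distributed Edge Coloring\\ with Fewer Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $2\Delta-1$ colors, the edges of a graph of maximum degree $\Delta$ can be colored greedily in any order. With one color fewer this fails, and deterministic distributed algorithms need $\Omega(\log n)$ rounds even for constant $\Delta$. Jakob, Maus and Schager [DISC'25] showed that the missing color costs no more than that: $(2\Delta-2)$-edge coloring reduces deterministically to a single instance of greedy edge coloring in $\Oh(\log n)$ rounds of the \LOCAL{} model.

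We give a short proof of their theorem. Every vertex of degree $\Delta$ sets one edge aside, the greedy algorithm colors the rest, and a two-case rule then colors the edges that were set aside. The proof needs no hypergraphs, matchings or recoloring, and it treats all $\Delta\ge3$ alike. The only result it takes on trust is Linial's coloring algorithm. It also applies to list edge coloring.
\end{abstract}

\section{Introduction}

Distributed graph problems tend to be much easier when every partial solution can be completed. Edge coloring shows how abruptly this property can be lost. In a graph of maximum degree $\Delta$, an edge is adjacent to at most $2\Delta-2$ others, so a palette of $2\Delta-1$ colors always leaves it a choice. With $2\Delta-2$ colors, earlier choices can block an edge completely.

We study this step below the greedy threshold in the \LOCAL{} model~\cite{Linial}. The $n$ vertices of the input graph are processors with distinct $\Oh(\log n)$-bit identifiers. They exchange messages with their neighbors in synchronous rounds, and only the number of rounds is charged. For constant $\Delta$, a $(2\Delta-1)$-edge coloring takes $\Oh(\log^* n)$ rounds~\cite{Linial,PR}, whereas a deterministic $(2\Delta-2)$-edge coloring takes $\Omega(\log n)$ rounds~\cite{CHLPU}.

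Jakob, Maus and Schager~\cite{JMS} proved that, for every $\Delta$, the gap between the two problems is at most an additive $\Oh(\log n)$. The purpose of this paper is to give an elementary explanation of that fact.

\subsection{Our contributions}

Let $T_{2\Delta-1}(n,d)$ be the runtime of a deterministic algorithm that colors the edges of $n$-vertex graphs of maximum degree at most $d$ with $2d-1$ colors. We reprove the main theorem of~\cite{JMS}.

\begin{theorem}[{\cite[Theorem 1]{JMS}}]\label{thm:main}
The edges of every $n$-vertex graph of maximum degree $\Delta\ge3$ can be properly colored with $2\Delta-2$ colors in $\Oh(\log n)+T_{2\Delta-1}(n,\Delta-1)$ deterministic \LOCAL{} rounds.
\end{theorem}

The condition $\Delta\ge 3$ is implicit in~\cite{JMS}, since a single edge or an odd cycle has no such coloring. As observed there, the greedy algorithms of~\cite{BBKO} and~\cite{GG} turn Theorem~\ref{thm:main} into the bounds $\Oh(\log^{12}\Delta+\log n)$ and $\widetilde{\Oh}(\log^{5/3}n)$.

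Our proof consists of a coloring argument (Lemma~\ref{lem:extend}) and a counting argument (Lemma~\ref{lem:skeleton}). Besides the one call to greedy edge coloring, it uses two classical subroutines, and we include their short proofs. Table~\ref{tab:compare} compares it with the original proof.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.21\textwidth}p{0.44\textwidth}p{0.27\textwidth}@{}}
\toprule
\textbf{Task} & \textbf{Proof in \cite{JMS}} & \textbf{This paper}\\
\midrule
Clustering & ruling set of $G^8$ & ruling set of $G^2$\\
Private edges for each cluster & ruling edge set, proposal scheme, hypergraph sinkless orientation, relocation of matching edges & one ordinary sinkless orientation of $G$\\
Completing the coloring & recoloring, induction over tree layers, Hall's theorem & one rule with two cases\\
Cycles in clusters & even-cycle lemma, expansion lemma & no special treatment\\
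Small $\Delta$ & the $3\Delta/2$-edge coloring algorithm of \cite{HSO} & no special treatment\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

The original proof relies on a spare color shared by all edges. Ours does not, so it carries over to lists. Define $T^{\mathrm{list}}_{2\Delta-1}(n,d)$ as above, except that each edge must be colored from its own list of at least $2d-1$ colors.

\begin{theorem}\label{thm:list}
Suppose that each edge of an $n$-vertex graph of maximum degree $\Delta\ge3$ has a list of at least $2\Delta-2$ colors. A proper edge coloring from these lists can be found in $\Oh(\log n)+T^{\mathrm{list}}_{2\Delta-1}(n,\Delta-1)$ deterministic \LOCAL{} rounds.
\end{theorem}

The paper~\cite{JMS} also gives a reduction to maximal independent set (MIS) and a randomized reduction. Remark~\ref{rem:mis} treats the former. We do not treat the latter.

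\subsection{Our technique in a nutshell}

An uncolored edge $vw$ is blocked only if $v$ and $w$ have used complementary halves of the $2\Delta-2$ colors. Suppose that all other edges at $v$ are already colored, and let $Q$ be a set of $\Delta-1$ colors that are free at $v$. Then $vw$ is safe as soon as $w$ uses a single color outside $Q$. We therefore ask $w$ to use a color from the complement of $Q$ on some other edge $wx$. This complement again has $\Delta-1$ colors, so $w$ is now in the same position as $v$ was, and it passes a request on to $x$.

Accordingly, each vertex of degree $\Delta$ keeps one outgoing edge uncolored, and requests travel along these edges. They start at \emph{sources}, the vertices without an uncolored incoming edge. The process is fast if every vertex has a source a short distance behind it.

To arrange this, we cover the graph by trees of diameter $\Oh(\log\Delta)$, each with at least $\Delta-1$ leaves, and direct each tree towards one private non-tree edge, its \emph{exit}. (Trees that contain a vertex of degree less than $\Delta$ need neither many leaves nor an exit.) A leaf is a source unless an exit points to it, in which case $\Delta-1$ leaves lie behind it. Such branching cannot continue for more than $\log_{\Delta-1}n$ steps. Hence there is a source within distance $\Oh(\log\Delta\cdot\log_\Delta n)=\Oh(\log n)$.

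\subsection{Related work}

\paragraph{Greedy distributed edge coloring.}
Deterministic algorithms for $2\Delta-1$ colors include those of Panconesi and Rizzi~\cite{PR}, with $\Oh(\Delta+\log^*n)$ rounds, of Balliu, Brandt, Kuhn and Olivetti~\cite{BBKO}, with $\Oh(\log^{12}\Delta+\log^*n)$ rounds, and of Ghaffari and Grunau~\cite{GG}, with $\widetilde{\Oh}(\log^{5/3}n)$ rounds.

\paragraph{Non-greedy distributed edge coloring.}
Ghaffari, Kuhn, Maus and Uitto~\cite{GKMU} reached $3\Delta/2$ colors in $\mathrm{poly}(\Delta,\log n)$ rounds. Brandt, Maus, Narayanan, Schager and Uitto~\cite{HSO} lowered this to $\Oh(\Delta^2\log n)$ by means of hypergraph sinkless orientation. For constant $\varepsilon>0$, Maus, Nolin and Schager~\cite{MNS} use $(3/2+\varepsilon)\Delta$ colors in $\Oh(\log^2\Delta\log n)$ rounds. Chang and Dolatabadi~\cite{CD} handle lists of that size in $\widetilde{\Oh}(\log^2n)$ rounds when $\Delta$ is large enough.

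Bourreau, Brandt and Nolin~\cite{BBN} reduce $\Delta$-vertex coloring to MIS and hypergraph sinkless orientation. On line graphs this gives another route to $2\Delta-2$ colors, but it calls MIS where Theorem~\ref{thm:main} calls only greedy edge coloring. Their reduction to $(\Delta+1)$-vertex coloring has an overhead that grows with the clique number, which is at least $\Delta$ in our line graphs.

\paragraph{Ideas that we reuse.}
The outline of our algorithm is due to Jakob, Maus and Schager~\cite{JMS}. They grow trees around a ruling set, leave them uncolored so that the maximum degree drops by one, and offset their diameter $\Oh(\log\Delta)$ against a process with $\Oh(\log_\Delta n)$ steps. They also propagate a condition on colors from the leaves of a tree to its root. The difference here is that we link the trees by uncolored exits and let requests pass from one tree to the next.

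Protecting an edge by giving its neighbor a color that the edge did not need is a classical device from the study of degree-choosability~\cite{Borodin,ERT}. Our schedule combines the comparison of identifier bits from~\cite{CV} with the star-by-star coloring from~\cite{PR}. Sinkless orientation was introduced in~\cite{BFH}, and the algorithm we use is that of Ghaffari and Su~\cite{GS}. The ruling set algorithm comes from~\cite{AGLP,SEW}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the two subroutines. Section~\ref{sec:extend} describes edge sets to which every coloring of the other edges extends quickly. Section~\ref{sec:alg} constructs such a set and proves both theorems. Appendix~\ref{app:sub} contains the proofs for the subroutines.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and maximum degree $\Delta\ge3$. All vertices know $n$ and $\Delta$, and all algorithms are deterministic. Degrees always refer to $G$. For $F\subseteq E$ we write $G-F=(V,E\setminus F)$. The graph $G^2$ joins distinct vertices at distance at most two in $G$. We set
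\[
C=\{1,\dots,2\Delta-2\}\qquad\text{and}\qquad k=\lfloor\log_{\Delta-1}n\rfloor+1 .
\]
Thus $(\Delta-1)^k>n$, and $k=\Oh(\log_\Delta n)$ because $3\le\Delta<n$. In a partial edge coloring, a vertex \emph{sees} the colors of its colored incident edges.

A set $R\subseteq V$ is a \emph{$(3,\rho)$-ruling set} if its vertices have pairwise distance at least $3$ and every vertex is within distance $\rho$ of $R$.

\begin{lemma}[Ruling set \cite{AGLP,Linial,SEW}]\label{lem:ruling}
A $(3,\Oh(\log\Delta))$-ruling set can be computed in $\Oh(\log\Delta+\log^*n)$ rounds.
\end{lemma}

We phrase sinkless orientation in terms of ownership, to keep it apart from the edge directions introduced later.

\begin{lemma}[Sinkless orientation \cite{GS}]\label{lem:sinkless}
In $\Oh(\log_\Delta n)$ rounds, every vertex of degree $\Delta$ can be made the \emph{owner} of one incident edge, so that no edge has two owners.
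\end{lemma}

\section{Which edges can be left for later?}\label{sec:extend}

\begin{definition}[Skeleton]
A \emph{$D$-skeleton} is a set $F\subseteq E$, with one direction chosen for each of its edges, that has the following properties. Here a \emph{source} is a vertex with no incoming edge in $F$.
\begin{itemize}
\item[(S1)] Every vertex has at most one outgoing edge, and every vertex of degree $\Delta$ has exactly one.
\item[(S2)] Every vertex can be reached from a source by a directed path with at most $D$ edges.
\end{itemize}
\end{definition}

A skeleton may contain cycles, and its components may have large diameter.

\begin{lemma}[Skeletons can wait]\label{lem:extend}
Given a $D$-skeleton $F$, every proper edge coloring of $G-F$ with colors from $C$ can be extended to a proper edge coloring of $G$ with colors from $C$ in $\Oh(D+\log n)$ rounds.
\end{lemma}

\begin{proof}
\emph{Requests.} Let $h(v)\le D$ be the length of a shortest directed path from a source to $v$. Every non-source $w$ chooses an incoming edge $p(w)\to w$ with $h(p(w))=h(w)-1$, called the \emph{last edge} of $w$. In order of increasing $h$, give every vertex a set of $\Delta-1$ colors:
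\begin{itemize}
\item A source $v$ sees at most $\Delta-1$ colors by (S1). Let $Q(v)$ consist of $\Delta-1$ colors that it does not see.
\item For a non-source $w$, let $Q(w)=C\setminus Q(p(w))$.
\end{itemize}
All of this takes $\Oh(D+1)$ rounds.

\medskip
\emph{Coloring one edge.} Call an order of $F$ \emph{valid} if the last edge of each non-source $w$ comes after all other edges of $F$ at $w$. We show that the edges can be colored one at a time in any valid order, maintaining the invariant
\begin{equation}\label{eq:inv}
\text{if the outgoing edge of $v$ is colored, then $v$ sees a color of $Q(v)$.}\tag{$*$}
\end{equation}

Let $e=(v\to w)$ be the next edge. We claim that $w$ does not see all of $Q(v)$. Suppose it does. Since $e$ is uncolored and $|Q(v)|=\Delta-1$, the vertex $w$ has degree $\Delta$ and its other edges carry exactly the colors of $Q(v)$. So $e$ is the only uncolored edge at $w$, and by validity it is the last edge of $w$. Hence $Q(w)$ is disjoint from $Q(v)$, and $w$ sees no color of $Q(w)$. But $w$ has an outgoing edge by (S1), and that edge is colored. This contradicts~\eqref{eq:inv}.

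Choose a color $\gamma\in Q(v)$ that $w$ does not see.
\begin{enumerate}
\item If $v$ does not see $\gamma$ either, color $e$ with $\gamma$.
\item If $v$ sees $\gamma$, then $v$ is not a source, because a source sees no color of its own set until its only edge in $F$ is colored. By validity, the last edge of $v$ is still uncolored, and so is $e$. Thus $v$ and $w$ together see at most $(\Delta-2)+(\Delta-1)<2\Delta-2$ colors. Give $e$ any remaining color.
\end{enumerate}
In both cases the coloring stays proper and $v$ sees $\gamma$ afterwards, so~\eqref{eq:inv} is maintained.

\medskip
\emph{Schedule.} We process $F$ in $\Oh(\log n)+D$ batches. The edges that are not last edges go first. Such an edge $v\to w$ belongs to batch $(i,b)$, where $i$ is the first bit position at which the identifiers of $v$ and $w$ differ and $b$ is the bit of $v$ at that position. Then, for $j=D,\dots,1$, the last edges of all vertices $w$ with $h(w)=j$ form a batch.

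This order is valid. Indeed, an edge of $F$ at $w$ other than the last edge of $w$ is either not a last edge at all, or it leaves $w$ and is the last edge of a vertex $x$ with $h(x)=h(w)+1$.

Within a batch, no vertex is both a tail and a head, since tails and heads differ in bit $i$ or in the value of $h$. By (S1), the batch therefore consists of vertex-disjoint stars centered at the heads. The rule for $v\to w$ depends only on $Q(v)$ and on the colors seen by $v$ and $w$. So all heads can work in parallel, each applying the rule to the edges of its star one after another. This takes $\Oh(1)$ rounds per batch.
\end{proof}

\section{Deterministic \texorpdfstring{$(2\Delta-2)$}{(2 Delta - 2)}-edge coloring algorithm}\label{sec:alg}

\subsection{High level overview}

It remains to find an $\Oh(\log n)$-skeleton. Algorithm~\ref{alg:main} builds one in its first two phases and colors the graph in the third.

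\begin{algorithm}[ht]
\caption{$(2\Delta-2)$-edge coloring with one call to greedy edge coloring}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Phase 1: Cover the graph by trees}
\State Compute a $(3,\rho)$-ruling set $R$ with $\rho=\Oh(\log\Delta)$ \Comment{Lemma~\ref{lem:ruling}}
\State Grow a breadth-first forest from $R$
\Statex \textbf{Phase 2: Link the trees into a skeleton}
\State Give every vertex of degree $\Delta$ an edge of its own \Comment{Lemma~\ref{lem:sinkless}}
\State Choose roots and exits, and let $F$ consist of the forest and the exits \Comment{Lemma~\ref{lem:skeleton}}
\Statex \textbf{Phase 3: Color}
\State Color $G-F$ with the greedy edge coloring algorithm
\State Extend the coloring to $F$ \Comment{Lemma~\ref{lem:extend}}
\end{algorithmic}
\end{algorithm}

\subsection{Phase 1: Cover the graph by trees}

Let $R$ be a $(3,\rho)$-ruling set. Every vertex outside $R$ selects an edge to a neighbor that is closer to $R$. The selected edges form a spanning forest. Each of its trees contains exactly one vertex of $R$, its \emph{center}, and has diameter at most $2\rho$.

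A neighbor of a center lies outside $R$ and is adjacent to no other center, so it must select the edge to that center. Hence \emph{all edges at a center belong to its tree}.

\subsection{Phase 2: Link the trees into a skeleton}

Apply Lemma~\ref{lem:sinkless} to $G$. Each tree $T$ of the forest then chooses a \emph{root}, which need not be its center.
\begin{itemize}
\item If $T$ contains a vertex of degree less than $\Delta$, one such vertex becomes the root.
\item Otherwise the vertices of $T$ own $|V(T)|$ distinct edges, while $T$ has only $|V(T)|-1$ edges. So some vertex of $T$ owns an edge outside the forest. One such vertex becomes the root, and the edge it owns becomes the \emph{exit} of $T$.
\end{itemize}
An exit may have both endpoints in the same tree. Different trees have different exits, because no edge has two owners.

Let $F$ consist of the forest edges, directed towards the roots, and the exits, directed away from their owners. Given $R$ and the owners, $F$ is computed in $\Oh(\rho)$ rounds.

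\begin{lemma}[A source is never far]\label{lem:skeleton}
The set $F$ is a $D$-skeleton for $D=(2\rho+1)k$.
\end{lemma}

\begin{proof}
Roots of degree less than $\Delta$ have no outgoing edge, and all other vertices have exactly one. This gives (S1).

Call a vertex a \emph{leaf} if it has no incoming forest edge. Say that a leaf $x$ \emph{feeds} a leaf $y$ if the tree of $x$ has an exit that points to $y$. In that case $y$ can be reached from $x$ along at most $2\rho+1$ directed edges. Each leaf feeds at most one leaf.

On the other hand, a leaf $y$ that is not a source is fed by at least $\Delta-1$ leaves. To see this, take a tree $T$ whose exit points to $y$. Since $T$ has an exit, its center has degree $\Delta$. All edges at the center lie in $T$, and at least $\Delta-1$ of them are incoming. Following these backwards in $T$ leads to $\Delta-1$ distinct leaves, all of which feed $y$.

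Now let $v$ be any vertex. It is reached along at most $2\rho$ directed edges from some leaf $y$ of its tree. Put $S_0=\{y\}$, and let $S_{i+1}$ be the set of leaves that feed a member of $S_i$. If $S_i$ contains no source, then $|S_{i+1}|\ge(\Delta-1)|S_i|$. As $|S_k|\le n<(\Delta-1)^k$, some $S_i$ with $i<k$ contains a source. From this source we reach $v$ along at most $i(2\rho+1)+2\rho<D$ directed edges, which gives (S2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Run Algorithm~\ref{alg:main}. By Lemmas~\ref{lem:ruling} and~\ref{lem:sinkless}, the first two phases take $\Oh(\log\Delta+\log^*n+\log_\Delta n)=\Oh(\log n)$ rounds. By Lemma~\ref{lem:skeleton}, they produce a $D$-skeleton $F$ with
\[
D=\Oh(\log\Delta)\cdot\Oh(\log_\Delta n)=\Oh(\log n).
\]
By (S1), the graph $G-F$ has maximum degree at most $\Delta-1$. The greedy edge coloring algorithm therefore colors it with $2\Delta-3$ colors in $T_{2\Delta-1}(n,\Delta-1)$ rounds. Lemma~\ref{lem:extend} extends the result to a $(2\Delta-2)$-edge coloring of $G$ in $\Oh(\log n)$ further rounds.
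\end{proof}

\subsection{Lists and MIS (Proof of Theorem~\ref{thm:list})}

\begin{proof}
Construct $F$ as before, and color $G-F$ from the lists in $T^{\mathrm{list}}_{2\Delta-1}(n,\Delta-1)$ rounds. The coloring step in the proof of Lemma~\ref{lem:extend} uses $Q(v)$ only when $v$ has an outgoing edge. For such a vertex, choose $Q(v)$ as a set of $\Delta-1$ colors from the list of that edge. If $v$ is a source, avoid the colors that $v$ sees. Otherwise avoid $Q(p(v))$, which is defined because $p(v)$ has an outgoing edge. In both cases at most $\Delta-1$ of at least $2\Delta-2$ colors are excluded, so the choice is possible.

The rest of the proof is unchanged. The claim needs only that $Q(w)$ and $Q(p(w))$ are disjoint. In Case~1, the color $\gamma$ lies in the list of $e$. In Case~2, at most $2\Delta-3$ colors of that list are blocked.
\end{proof}

\begin{remark}[Reduction to MIS]\label{rem:mis}
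An MIS of $G^2$ is a $(3,2)$-ruling set, for which Lemma~\ref{lem:skeleton} gives $D=\Oh(\log_\Delta n)$. The vertices of an oriented graph of outdegree at most one, such as $(V,F)$, can be properly $3$-colored in $\Oh(\log^*n)$ rounds~\cite{CV,GPS}. Grouping the non-last edges by the color of their head then replaces the $\Oh(\log n)$ identifier batches by three. So $(2\Delta-2)$-edge coloring reduces in $\Oh(\log_\Delta n+\log^*n)$ rounds to one MIS of $G^2$ and one greedy edge coloring. Since greedy edge coloring reduces to MIS, and MIS needs $\Omega(\log^*n)$ rounds~\cite{Linial}, this recovers \cite[Theorem~2]{JMS} up to a constant factor.
\end{remark}

\appendix
\section{Complementary subroutines}\label{app:sub}

The two arguments below are known. We include them so that the proofs of Theorems~\ref{thm:main} and~\ref{thm:list} depend only on the following result.

\begin{theorem}[Linial \cite{Linial}]\label{thm:linial}
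An $n$-vertex graph of maximum degree at most $d$ can be properly vertex colored with $\Oh(d^2)$ colors in $\Oh(\log^*n)$ deterministic \LOCAL{} rounds.
\end{theorem}

\subsection{Ruling sets}

\begin{proof}[Proof of Lemma~\ref{lem:ruling}, following \cite{AGLP,SEW}]
Apply Theorem~\ref{thm:linial} to $G^2$, whose maximum degree is at most $\Delta^2$. Write the colors as strings of $\ell=\Oh(\log\Delta)$ bits. Start with $R=V$. In step $i=1,\dots,\ell$, remove from $R$ every vertex whose $i$-th bit is $1$ and that is within distance $2$ of a vertex of $R$ whose $i$-th bit is $0$.

Each step takes two rounds and increases the distance of any vertex to $R$ by at most $2$. Two distinct vertices within distance $2$ differ in some bit, so they cannot both survive the corresponding step. The final set is therefore a $(3,2\ell)$-ruling set.
\end{proof}

\subsection{Sinkless orientation}

\begin{proof}[Proof of Lemma~\ref{lem:sinkless}, following \cite{GS}]
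Call a cycle \emph{short} if it has at most $2k$ edges. Let $Z$ be the set of vertices that lie on a short cycle or have degree less than $\Delta$. Every vertex $v$ is within distance $k$ of $Z$. Indeed, if all vertices within distance $k$ of $v$ have degree $\Delta$, then at least $(\Delta-1)^k>n$ non-backtracking walks of length $k$ start at $v$. Two of them end at the same vertex, and their union contains a short cycle.

Represent each short cycle by the lexicographically least sequence of identifiers that traverses it. This gives every short cycle a direction and orders the short cycles totally. A vertex on a short cycle takes the first short cycle through it and claims the edge along which that cycle leaves it. A vertex outside $Z$ claims an edge to a neighbor that is closer to $Z$. This takes $\Oh(k)$ rounds, and every vertex of degree $\Delta$ claims an edge.

Suppose that $u$ and $v$ both claim $uv$. They cannot both lie outside $Z$, as each would be closer to $Z$ than the other. So one of them claims $uv$ along a short cycle. Then both lie on a short cycle, and both claim $uv$ along their chosen cycles. Each of these cycles contains $u$ and $v$, so by minimality they are the same cycle. That cycle traverses $uv$ in only one direction, a contradiction. Hence every vertex of degree $\Delta$ can own the edge it claims.
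\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGLP}
B.~Awerbuch, A.~V. Goldberg, M.~Luby and S.~A. Plotkin.
Network decomposition and locality in distributed computation. FOCS 1989.

\bibitem{BBKO}
A.~Balliu, S.~Brandt, F.~Kuhn and D.~Olivetti.
Distributed edge coloring in time polylogarithmic in $\Delta$. PODC 2022.

\bibitem{Borodin}
O.~V. Borodin.
Criterion of chromaticity of a degree prescription (in Russian).
IV All-Union Conference on Theoretical Cybernetics, Novosibirsk, 1977.

\bibitem{BBN}
Y.~Bourreau, S.~Brandt and A.~Nolin.
Faster distributed $\Delta$-coloring via a reduction to MIS. arXiv:2508.01762, 2025.

\bibitem{BFH}
S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela and J.~Uitto.
A lower bound for the distributed Lov\'asz local lemma. STOC 2016.

\bibitem{HSO}
S.~Brandt, Y.~Maus, A.~Narayanan, F.~Schager and J.~Uitto.
On the locality of Hall's theorem. SODA 2025.

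\bibitem{CD}
Y.-J. Chang and N.~Dolatabadi.
Introvert clustering for distributed graph algorithms. arXiv:2609.10044, 2026.

\bibitem{CHLPU}
Y.-J. Chang, Q.~He, W.~Li, S.~Pettie and J.~Uitto.
The complexity of distributed edge coloring with small palettes. SODA 2018.

\bibitem{CV}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control} 70(1), 1986.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor.
Choosability in graphs. \emph{Congressus Numerantium} 26, 1980.

\bibitem{GG}
M.~Ghaffari and C.~Grunau.
Near-optimal deterministic network decomposition and ruling set, and improved MIS. FOCS 2024.

\bibitem{GKMU}
M.~Ghaffari, F.~Kuhn, Y.~Maus and J.~Uitto.
Deterministic distributed edge-coloring with fewer colors. STOC 2018.

\bibitem{GS}
M.~Ghaffari and H.-H. Su.
Distributed degree splitting, edge coloring, and orientations. SODA 2017.

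\bibitem{GPS}
A.~V. Goldberg, S.~A. Plotkin and G.~E. Shannon.
Parallel symmetry-breaking in sparse graphs.
\emph{SIAM Journal on Discrete Mathematics} 1(4), 1988.

\bibitem{JMS}
M.~Jakob, Y.~Maus and F.~Schager.
Towards optimal distributed edge coloring with fewer colors.
DISC 2025, LIPIcs 356, article 37. arXiv:2504.13003.

\bibitem{Linial}
N.~Linial.
Locality in distributed graph algorithms. \emph{SIAM Journal on Computing} 21(1), 1992.

\bibitem{MNS}
Y.~Maus, A.~Nolin and F.~Schager.
Fast deterministic distributed degree splitting. arXiv:2604.00724, 2026.

\bibitem{PR}
A.~Panconesi and R.~Rizzi.
Some simple distributed algorithms for sparse networks.
\emph{Distributed Computing} 14(2), 2001.

\bibitem{SEW}
J.~Schneider, M.~Elkin and R.~Wattenhofer.
Symmetry breaking depending on the chromatic number or the neighborhood growth.
\emph{Theoretical Computer Science} 509, 2013.

\end{thebibliography}
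\end{document}
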